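\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\W}{\mathbb{W}}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\begin{center}
{\Large\bf Weight Systems from Symplectic $NQ$-Manifolds, One Point at a Time}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We give a short proof of the theorem of Qiu and Zabzine that a symplectic $NQ$-manifold of even degree, with a representation of $Q$, determines a weight system valued in $Q$-cohomology. A degree count shows that the weights are either zero or ordinary functions on the body. They can therefore be computed point by point at zeros of $Q$. There no connection is needed, and the IHX and STU relations come from one Taylor coefficient of the equation $(Q^\uparrow)^2=0$. The relations turn out to hold before passing to cohomology, and at each point the weight system is that of a Lie superalgebra. With a moving base point, the same computation covers symplectic forms of mixed degree and the companion theorem on cocycles of Hamiltonian functions.
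\end{abstract}

\section{Introduction}
A finite type knot invariant is governed by its \emph{weight system}, a function on chord diagrams obeying the IHX and STU relations \cite{BarNatan}. The standard examples come from a Lie algebra or superalgebra with an invariant form and a representation \cite{BarNatan,Vaintrob}. Rozansky and Witten \cite{RW} found others in hyperK\"ahler geometry, which Kapranov \cite{Kapranov} explained by Atiyah classes and Kontsevich \cite{KontsevichRW} by formal geometry.

In ref.\cite{QZ}, Qiu and Zabzine attached a weight system to any symplectic $NQ$-manifold $(\M,\Omega,Q)$ of even degree with a lift $Q^\uparrow$ of $Q$ to a graded vector bundle. They expand $Q^\uparrow$ about a general point of $\M$, correct the expansion by the Grothendieck connection, and use two of its coefficients as vertices. Their proof passes through the Bott-Haefliger construction, a relative Chevalley-Eilenberg complex extended by a cyclic bar complex, and the chain map from this complex to graphs.

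The shortest route we know in the later literature is to adapt the arguments of refs.\cite{Kapranov,RobertsWillerton}, as ref.\cite{VoglaireXu} does for Lie pairs. A connection on a $Q$-manifold has an Atiyah cocycle \cite{LMS,MSX}. Up to homotopy, this makes the shifted tangent bundle a Lie algebra and each representation of $Q$ a module \cite{MSX,CCN}. To reach the theorem of ref.\cite{QZ} along this route one needs the symmetry of the cocycle with respect to $\Omega$, the Bianchi-type identities that supply the homotopies, and a comparison of the Atiyah cocycles with the two vertices.

The proof given here uses neither the Atiyah class nor any property of the Grothendieck connection. Its idea is as follows. If $\Omega$ has degree $n$, the weight of a diagram with $m$ vertices has degree $m(1-n/2)$. On an $N$-manifold it must then vanish unless $n=2$, and for $n=2$ it is a function on the body. But $Q$ vanishes at every point of the body, and the correction by the Grothendieck connection vanishes with it. What remains is linear algebra on a single tangent space. This gives theorem \ref{thm_A}, which is the main theorem (5.1) of ref.\cite{QZ} with a stronger conclusion.

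The ingredients of the local computation are known. That an odd Hamiltonian with $\{\Theta,\Theta\}=0$ gives graph cycles is due to Kontsevich \cite{KontsevichFD}, and representations were added in ref.\cite{QZ2}. Restricting an $NQ$-manifold to a point of its body is how isotropy $L_\infty$-algebras are defined in ref.\cite{LLS}. What we have not seen elsewhere is the reduction of the global theorem to this computation, and the resulting description of the weights in prop.\ref{prop_Lie}.

The plan is the following. Sec.\ref{sec_V} defines the vertices and derives their equations at a point. Sec.\ref{sec_G} inserts them into graphs and completes the proof of the main theorem. The remaining sections are supplements. Sec.\ref{sec_M} treats forms of mixed degree, which the Rozansky-Witten examples of ref.\cite{QZ} require, and proves the second theorem (5.2) of that paper. Sec.\ref{sec_E} identifies the weights and gives examples.

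\tableofcontents

\section{The Two Vertices}\label{sec_V}
Let $\M$ be an $N$-manifold with body $|\M|$, so that its coordinates $x^A$ have non-negative degrees. Let $\Omega$ be a symplectic form of even degree $n$; its Poisson bracket has degree $-n$. Let $Q$ be a vector field of degree 1 that preserves $\Omega$ and squares to zero. Finally let $\E$ be a graded vector bundle with finite dimensional fibre $\V\neq0$, and $Q^\uparrow$ a fibrewise linear homological lift of $Q$. As in ref.\cite{QZ}, the fibre coordinates are regarded as generators of the module of sections, so $Q^\uparrow$ is an operator of degree 1 on sections with
\[ Q^\uparrow(fs)=(Qf)s+(-1)^{|f|}fQ^\uparrow s,\qquad (Q^\uparrow)^2=0. \]
All commutators and tensor products are graded, and $\Str$ is the supertrace.

We first recall the definitions of ref.\cite{QZ}. Let $\W$ be the flat model of $\M$, with linear coordinates $\xi^A$ and a constant symplectic form.
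\begin{definition}
A \emph{chart} at $x$ is a degree preserving formal symplectomorphism $\phi:(\W,0)\to(\M,x)$ together with a trivialization of $\phi^*\E$. An \emph{exponential map} is a family of charts $\phi_x$ depending smoothly on $x\in\M$. The family is given locally in $x$, and on overlaps the charts agree up to a linear change of $\xi$ and a $\xi$-independent change of frame.
\end{definition}
Connections, splittings of $\M$ and trivializations of $\E$ enter the construction only through these charts. For a vector field $u$ on $\M$ put
\begin{equation}\label{hat}
\hat u=(\phi_x^{-1})_*u-u^A(x)\,\mathfrak{G}_A,\qquad\text{where}\quad \mathfrak{G}_A\,\phi_x^B(\xi)=\frac{\partial\phi_x^B(\xi)}{\partial x^A}.
\end{equation}
The second equation defines the vector fields $\mathfrak{G}_A$ on $\W$, which form the Grothendieck connection. They are velocities of a family of symplectic maps, hence symplectic. So $\widehat Q$ is a formal symplectic vector field, and $\widehat Q=\{\Theta,-\}$ for a unique series $\Theta$ without constant term. Applying Eq.\ref{hat} on the total space of $\E$, with the base point on the zero section, defines an $\End\V$-valued series $T=\widehat{Q^\uparrow}-\widehat Q$ (called $\widehat T$ in ref.\cite{QZ}).

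The series $\Theta$ and $T$ have total degrees $n+1$ and $1$. A subscript $k$ will denote the part of order $k$ in $\xi$. The \emph{vertices} are $\Theta_3$ and $T_1$.

\subsection{Expansion at a Point of the Body}\label{sec_point}
Let $x$ be a point of $|\M|$, that is, set all coordinates of positive degree to zero. Each component $Q^A$ has degree $|x^A|+1>0$, so $Q^A(x)=0$. The fibre components of $Q^\uparrow$ vanish on the zero section. Thus \emph{the second term of Eq.\ref{hat} drops out}, and $\{\Theta,-\}+T$ is just $Q^\uparrow$ written in the chart $\phi_x$.

Take then any chart at $x$, and write $Q^\uparrow$ in it as an operator $D=\{\Theta,-\}+T$ on $\V$-valued series. Since $Q$ vanishes at $x$ we have $\Theta_1=0$, so
\begin{equation}\label{expand}
D=D_0+D_1+D_2+\cdots,\qquad D_k=\{\Theta_{k+2},-\}+T_k,
\end{equation}
where $D_k$ raises the order in $\xi$ by $k$. For a scalar series $f$ and a matrix series $g$ put
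\[ \delta f=\{\Theta_2,f\},\qquad \delta g=\{\Theta_2,g\}+[T_0,g]. \]
The operator $\{f,-\}+g$ determines $g$, and determines $f$ up to a constant. By the Jacobi identity, and because $T_0$ is independent of $\xi$,
\begin{equation}\label{comm}
\big[D_0,\{f,-\}+g\big]=\{\delta f,-\}+\delta g.
\end{equation}

\begin{proposition}\label{prop_MC}
We have $\delta^2=0$, $\delta\Theta_3=0$, $\delta T_1=0$, and
\begin{equation}\label{MC}
\tfrac12\{\Theta_3,\Theta_3\}=-\delta\Theta_4,\qquad \{\Theta_3,T_1\}+T_1T_1=-\delta T_2.
\end{equation}
\end{proposition}
\begin{proof}
The terms of order $0,1,2$ in $D^2=0$ are $D_0^2=0$, $[D_0,D_1]=0$ and $D_1^2=-[D_0,D_2]$. Now use Eq.\ref{comm}.
\end{proof}

\subsection{Chart Dependence}
Given two charts at $x$, a linear symplectic change of $\xi$ and a constant change of frame make them agree to leading order.
\begin{proposition}\label{prop_chart}
Two charts that agree to leading order have the same $\delta$, and their vertices are related by
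\[ \Theta_3'=\Theta_3-\delta\psi,\qquad T_1'=T_1-\delta\gamma, \]
with $\psi$ a cubic scalar and $\gamma$ a linear matrix polynomial.
\end{proposition}
\begin{proof}
The change of chart acts on $\V$-valued series by an even operator $U=1+U_1+\cdots$. The quadratic term of a symplectic substitution tangent to the identity is a symplectic vector field. Hence $U_1=\{\psi,-\}+\gamma$, where $\gamma$ is the linear term of the change of frame. The terms of order $0,1$ in $D'U=UD$ are $D_0'=D_0$ and $D_1'=D_1-[D_0,U_1]$.
\end{proof}

\section{Graphs and Their Weights}\label{sec_G}
A graph has internal vertices, possibly an oriented circle carrying peripheral vertices, and edges joining the vertices. The peripheral vertices cut the circle into \emph{arcs}, which do not count towards valence. The edges are directed. The vertices are numbered $1,\dots,m$, with $m\geq1$, so that the peripheral ones appear in the order of the circle from some starting point. Reversing an edge, or renumbering by an odd permutation, changes the sign of the graph.

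The boundary $\partial$ is the sum of the contractions of all arcs, and of all edges with an internal end, whose two ends are distinct. To fix the sign, first arrange that the contracted edge or arc runs from 1 to 2; then call the merged vertex 1 and lower the other numbers by one. If internal vertices are numbered first, this gives the signs in fig.3 of ref.\cite{QZ}.

\begin{definition}
A \emph{diagram} is a graph whose internal vertices have valence 3 and whose peripheral vertices have valence 1. This covers both the tri-valent graphs and the chord diagrams of ref.\cite{QZ}.
\end{definition}

One contraction turns a diagram into a graph $G$ with one exceptional vertex, which we number 1. This vertex has three \emph{expansions} into diagrams $G_1,G_2,G_3$, with the new edge or arc running from 1 to 2. If it is internal, its four half-edges are divided into two pairs. If it is peripheral, its two half-edges are placed on the circle in either order, or attached to a new internal vertex joined to the circle. A \emph{weight system} is a function $w$ on diagrams that respects the sign rule and satisfies
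\begin{equation}\label{rel}
w(G_1)+w(G_2)+w(G_3)=0
\end{equation}
for all such $G$. In the present orientation convention this is IHX in the first case and STU in the second.

Eq.\ref{rel} makes the associated graph chain a cycle, because
\begin{equation}\label{cycle}
\partial\sum_{\Gamma}\frac{w(\Gamma)}{|\Aut\Gamma|}[\Gamma]=\sum_G\frac{w(G_1)+w(G_2)+w(G_3)}{|\Aut G|}[G].
\end{equation}
Here $\Gamma$ runs over the isomorphism classes of diagrams with $m$ vertices, and automorphisms act on half-edges. Indeed, a diagram $\Gamma$ with a marked contractible edge or arc $e$ is the same thing as a graph $G$ with a marked expansion. By the orbit-stabilizer formula, both sides equal the sum of $w(\Gamma)[\Gamma/e]/|\Aut(\Gamma,e)|$ over the isomorphism classes of pairs $(\Gamma,e)$.

\subsection{The Weights at a Point}
Take one copy $\xi_i$ of $\xi$ for each vertex. Let $\pi_{ij}=\pi^{AB}\partial_{\xi_i^A}\partial_{\xi_j^B}$ be the inverse of the symplectic form, normalized by
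\[ \pi_{12}\,f(\xi_1)g(\xi_2)\big|_{\xi_1=\xi_2}=\{f,g\}. \]
These operators have degree $-n$, commute with one another, and satisfy $\pi_{ji}=-\pi_{ij}$. Given series $F_i$, scalar at the internal vertices and matrix valued at the peripheral ones, put
\begin{equation}\label{contract}
\langle G;F_1,\dots,F_m\rangle=\Str\Big(\prod_{\text{edges }i\to j}\pi_{ij}\Big)F_1(\xi_1)\cdots F_m(\xi_m)\Big|_{\xi_1=\cdots=\xi_m=0},
\end{equation}
omitting $\Str$ if there is no circle. This is invariant under linear symplectic changes of $\xi$ and constant changes of frame. For odd $F_i$ it respects the sign rule, by the cyclicity of $\Str$.

The \emph{weight} $w(\Gamma)\in C^\infty(\M)$ of a diagram is Eq.\ref{contract} with $\Theta_3$ at every internal vertex and $T_1$ at every peripheral one. The graph chain of ref.\cite{QZ} is
\[ \beta c=\sum_\Gamma\frac{w(\Gamma)}{|\Aut\Gamma|}[\Gamma]. \]
We write $w_x(\Gamma)$ for the number obtained in the same way from a single chart at $x\in|\M|$.

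\begin{proposition}\label{prop_point}
The function $w_x$ is a weight system, and it does not depend on the chart at $x$.
\end{proposition}
\begin{proof}
The vector field $\{\Theta_2,-\}$ is linear and symplectic. Acting on all the $\xi_i$ at once, it therefore commutes with each $\pi_{ij}$ and vanishes at the origin. Also $\Str$ kills $[T_0,-]$. By the Leibniz rule,
\begin{equation}\label{invariance}
\sum_i(-1)^{|F_1|+\cdots+|F_{i-1}|}\langle G;F_1,\dots,\delta F_i,\dots,F_m\rangle=0.
\end{equation}
So Eq.\ref{contract} vanishes when one entry is $\delta$-exact and the others are $\delta$-closed. Replacing the vertices one at a time, we see from props.\ref{prop_MC} and \ref{prop_chart} that $w_x$ is independent of the chart.

Now let $G$ have one exceptional vertex. Put $\Theta_3$ or $T_1$ at the other vertices, and at the exceptional one put
\[ J=\tfrac12\{\Theta_3,\Theta_3\}\quad\text{if it is internal},\qquad J=\{\Theta_3,T_1\}+T_1T_1\quad\text{if it is peripheral}. \]
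The Leibniz rule distributes its half-edges over the two factors of each term of $J$. A bracket supplies a new edge from 1 to 2, and a matrix product supplies a new arc. In the internal case there are six distributions. They agree in pairs, since exchanging the two new vertices and reversing their edge costs two signs, and this cancels the $\frac12$. In the peripheral case $\{\Theta_3,T_1\}$ gives one term and $T_1T_1$ gives two. In both cases
\begin{equation}\label{split}
w_x(G_1)+w_x(G_2)+w_x(G_3)=\langle G;J,\dots\rangle.
\end{equation}
The right side is zero because $J$ is $\delta$-exact by Eq.\ref{MC}.
\end{proof}

\subsection{From the Points to the Manifold}
We can now prove the main theorem.
\begin{theorem}\label{thm_A}
Let $(\M,\Omega,Q)$ be a symplectic $NQ$-manifold of even degree $n$, let $(\E,Q^\uparrow)$ be a representation of $Q$, and choose an exponential map. Then every $w(\Gamma)$ is $Q$-closed, $w$ is a weight system with values in $H_Q(\M)$, and $\beta c$ is a cycle. Neither $w$ nor $\beta c$ depends on the exponential map or on the trivialization of $\E$.

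Moreover, the relations and the independence hold already in $C^\infty(\M)$, and $w=0$ unless $n=2$.
\end{theorem}
\begin{proof}
A diagram with $p$ internal and $q$ peripheral vertices has $(3p+q)/2$ edges, so
\[ \deg w(\Gamma)=p(n+1)+q-\frac n2(3p+q)=(p+q)\Big(1-\frac n2\Big). \]
For $n>2$ this is negative, so $w(\Gamma)=0$. For $n\le0$ it is positive. But $\Omega$ pairs coordinates whose degrees add up to $n$, so there are then no coordinates of positive degree, and again $w(\Gamma)=0$.

Let $n=2$. Then $w(\Gamma)$ is a smooth function on $|\M|$, and by sec.\ref{sec_point} its value at $x$ is $w_x(\Gamma)$. Prop.\ref{prop_point} shows that it is globally defined, is independent of all choices, and satisfies Eq.\ref{rel}. Eq.\ref{cycle} gives $\partial\beta c=0$.

It remains to show that $h=w(\Gamma)$ is $Q$-closed, which is a local question. Let $e^a$ be the coordinates of degree 1. Fix $a$, put $v=\{e^a,-\}$, and let $v$ act on sections of $\E$ through their coefficients in a local frame. The vector field $u=[Q,v]$ has degree 0 and preserves $\Omega$. Its lift $[Q^\uparrow,v]$ commutes with $Q^\uparrow$, since $(Q^\uparrow)^2=0$. These fields have local flows: on the body $u$ is an ordinary vector field, and the functions or sections of a fixed degree form a vector bundle of finite rank over the body, on which the flow equation is linear.

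The flow preserves $\Omega$, $Q$ and $Q^\uparrow$. It thus carries a chart at $x$ to a chart at the image of $x$ with the same $\Theta$ and $T$. As any chart computes $h$, we get $uh=0$. Also $vh=0$, because it has degree $-1$. Writing $Qh=h_be^b$ with $h_b$ of degree 0, we find
\[ 0=uh=v(Qh)=h_b\{e^a,e^b\}\qquad\text{for all }a. \]
The matrix $\{e^a,e^b\}$ is invertible because $\Omega$ is non-degenerate. Hence $Qh=0$.
\end{proof}

\begin{remark}
No global choice is needed to compute the weights. For $n=2$, take any local Darboux coordinates and any frame of $\E$. Contract the third derivatives of the Hamiltonian of $Q$ and the first derivatives of the matrix of $Q^\uparrow$ along $\Gamma$, and restrict to the body. By prop.\ref{prop_point} the results agree on overlaps and equal $w(\Gamma)$.
\end{remark}

\section{Moving the Base Point}\label{sec_M}
The Rozansky-Witten examples of ref.\cite{QZ} assign degree 2 by hand to a holomorphic form of degree 0. Only parity is then respected, and the degree count does not apply. Nor does it apply to the second theorem of that paper. Both are reached by running the computation above with $x$ as a parameter. The device for doing so is the formal neighbourhood of the diagonal, as in refs.\cite{Kapranov,MSX,SSX}.

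In this section $\M$ is any supermanifold, with real or complex valued functions, $\Omega$ is even, and an exponential map is given. For a vector field $u$ put $D^u=u^A(x)\partial_{x^A}+\hat u$. By Eq.\ref{hat},
\[ D^ux^A=u^A(x),\qquad D^u\phi_x^A(\xi)=u^A(\phi_x(\xi)). \]
So in the coordinates $x$ and $y=\phi_x(\xi)$ along the diagonal of $\M\times\M$ we simply have
\begin{equation}\label{diagonal}
D^u=u^A(x)\frac{\partial}{\partial x^A}+u^A(y)\frac{\partial}{\partial y^A}.
\end{equation}
Hence $u\mapsto D^u$ preserves brackets, $D^u$ is tangent to $\xi=0$, and a change of exponential map acts on $D^u$ by conjugation. A linear change of $\xi$, even one depending on $x$, preserves the order in $\xi$. Each order of $D^u$ is therefore globally defined, and the terms of positive order are tensors on $\M$.

\subsection{Forms of Mixed Degree}
\begin{theorem}\label{thm_mixed}
The first paragraph of theorem \ref{thm_A} holds for any supermanifold with an even symplectic form, an odd symplectic $Q$ of square zero, and a representation of $Q$. The relations and the independence are now understood in $H_Q(\M)$.
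\end{theorem}
\begin{proof}
Apply Eq.\ref{diagonal} to $Q^\uparrow$ and restrict the base point to the zero section, to which $Q^\uparrow$ is tangent. This shows that $D=Q^A(x)\partial_{x^A}+\{\Theta,-\}+T$ is the sum of $Q$ acting on $x$ and $Q^\uparrow$ acting on $y$. Thus $D^2=0$, and a change of charts conjugates $D$.

The expansion of $D$ is Eq.\ref{expand} with $Q^A\partial_{x^A}$ added to $D_0$. Add the same term to $\delta$. Then Eq.\ref{comm} still holds, and so do props.\ref{prop_MC} and \ref{prop_chart}, with the same proofs. All of $\Theta_3,\Theta_4,T_1,T_2,\psi,\gamma$ are globally defined tensors. Since the $\pi_{ij}$ are constant, the right side of Eq.\ref{invariance} becomes $Q\langle G;F_1,\dots,F_m\rangle$. So a contraction of $\delta$-closed tensors is $Q$-closed, and it is $Q$-exact if one of them is $\delta$-exact. The first fact gives $Qw(\Gamma)=0$. The second gives the independence by prop.\ref{prop_chart}, and the relations by Eqs.\ref{MC} and \ref{split}. Eq.\ref{cycle} finishes the proof.
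\end{proof}

\subsection{Cocycles of Hamiltonian Functions}
For a function $f$ with Hamiltonian vector field $u$, let $\theta(f)$ be the cubic term of the Hamiltonian of $\hat u$. For a tri-valent graph $\Gamma$ with $m$ vertices and no circle, let $\mathfrak{c}_\Gamma(f_1,\dots,f_m)$ be the graded antisymmetrization of $\langle\Gamma;\theta(f_1),\dots,\theta(f_m)\rangle$. Up to normalization and the usual suspension signs, this is the cochain that ref.\cite{QZ} assigns to $\Gamma$.

\begin{theorem}\label{thm_B}
Every linear combination of the $\mathfrak{c}_\Gamma$ is a globally defined Chevalley-Eilenberg cocycle of the Lie algebra of Hamiltonian functions, with values in $C^\infty(\M)$. Its class does not depend on the exponential map.
\end{theorem}
\begin{proof}
Write $D^u=L_f+\{\theta(f),-\}+\cdots$, with $L_f$ of order zero. The map $f\mapsto D^u$ preserves brackets. In order zero this says that $L$ makes the space $S$ of cubic tensors a module. In order one it says
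\[ \theta(\{f,g\})=L_f\theta(g)-(-1)^{|f||g|}L_g\theta(f), \]
so $\theta$ is a 1-cocycle with values in $S$. As in prop.\ref{prop_chart}, another exponential map gives $\theta'(f)=\theta(f)-L_f\psi$, which is cohomologous to $\theta$. Now $L_f$ is $u^A\partial_{x^A}$ plus a linear symplectic vector field in $\xi$. The argument for Eq.\ref{invariance} therefore shows that $\langle\Gamma;-\rangle:S^{\otimes m}\to C^\infty(\M)$ is a map of modules. The cochain $\mathfrak{c}_\Gamma$ is the image under this map of the $m$-th cup power of $\theta$, and both claims follow.
\end{proof}

\section{Examples}\label{sec_E}
We return to the setting of theorem \ref{thm_A}, with $n=2$. A Lie superalgebra $\mathfrak g$ with an even non-degenerate invariant form amounts to an odd cubic function $\bar\Theta$ on $\mathfrak g[1]$, and a representation to an odd linear matrix function $\bar T$, such that
\begin{equation}\label{Lie}
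\{\bar\Theta,\bar\Theta\}=0,\qquad\{\bar\Theta,\bar T\}+\bar T\bar T=0.
\end{equation}
With these as vertices, Eq.\ref{contract} is the usual weight system of $\mathfrak g$. Pointwise there are no other examples.

\begin{proposition}\label{prop_Lie}
For each $x\in|\M|$, $w_x$ is the weight system of a finite dimensional Lie superalgebra $\mathfrak g_x$ with an invariant form, represented on the cohomology of $(\V,T_0)$. The space $\mathfrak g_x[1]$ is the cohomology of the linearization of $Q$ at $x$.
\end{proposition}
\begin{proof}
On linear functions of $\xi$ the bracket is a non-degenerate pairing for which $\delta$ is skew, so $\ker\delta=(\im\delta)^\perp$. The pairing is thus non-degenerate on a graded complement $H$ of $\im\delta$ in $\ker\delta$. Likewise split the complex $(\V,T_0)$ into a summand $\V_0$ with zero differential and an acyclic summand.

The spaces $S(H)$ and $S(H)\otimes\End\V_0$ are closed under the bracket and the product. By the K\"unneth formula they map isomorphically onto the $\delta$-cohomology of the scalar and the matrix polynomials. Let $\bar\Theta$ and $\bar T$ be the representatives of $\Theta_3$ and $T_1$ in these spaces. Passing to cohomology in Eq.\ref{MC} gives Eq.\ref{Lie}, with $\mathfrak g_x[1]=H^*$. By Eq.\ref{invariance}, replacing the vertices by $\bar\Theta$ and $\bar T$ leaves $w_x$ unchanged, and the resulting contraction involves only the pairing on $H$.
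\end{proof}

\begin{example}\emph{Courant algebroids}\\
Symplectic $NQ$-manifolds of degree 2 correspond to Courant algebroids $A\to M$ \cite{Roytenberg}, which ref.\cite{QZ} proposes as a source of further weight systems. If $\rho$ is the anchor, the linearization of $Q$ at $x$ is
\[ T_x^*M\xrightarrow{\ \rho_x^*\ }A_x\xrightarrow{\ \rho_x\ }T_xM. \]
So $\mathfrak g_x$ has even part $\ker\rho_x/\im\rho_x^*$ and odd part $\ker\rho_x^*\oplus\coker\rho_x$. For a transitive Courant algebroid the odd part is zero, and the weights are those of an ordinary Lie algebra. For an exact one $\mathfrak g_x=0$, and all the weights vanish for every representation. Any linear combination of diagrams killed by all Lie superalgebra weight systems is killed by all Courant algebroids too. To detect such a combination by this construction, one has to leave the homogeneous setting for that of theorem \ref{thm_mixed}.
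\end{example}

\end{document}
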